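# A Short Analysis of Profitable Scheduling on Multiple Speed-Scalable Processors

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the theorem of Kling and Pietrzyk [8] on profit-oriented scheduling: their online algorithm PD has competitive ratio $\alpha^\alpha$ on any number of speed-scalable processors.

In this problem, preemptable jobs with workloads, deadlines, and values are released over time. A processor running at speed $s$ draws power $s^\alpha$, and a schedule pays for its energy and for the value of every job it leaves unfinished. The original analysis determines a minimizer of a Lagrangian, maps it into the algorithm's schedule, and estimates three classes of jobs separately. We instead compare PD directly with an optimal schedule, using one formula for the speed of the slowest processor and two tangent inequalities for $s^\alpha$. The proof covers every $\alpha>1$ and a whole interval of values of the algorithm's parameter.

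## 1 Introduction

A data center that can vary the speed of its processors has two ways to save energy: it can work more slowly, and it can turn work down. Deadlines limit the first, and the second costs revenue. Both decisions are hard to make online, since a job that looks cheap on arrival may occupy time that later jobs need.

Kling and Pietrzyk [8] showed that a greedy algorithm handles this tradeoff well, even on multiple processors. The algorithm is easy to describe, but its analysis is long. Much of the effort goes into rejected jobs, on which an optimal schedule may spend energy while the algorithm spends none. Can these jobs be handled along with all the others? We show that they can.

**Related Work.**

Yao, Demers, and Shenker [13] introduced speed scaling with deadlines, in a model where every job must be finished. Bansal, Kimbrel, and Pruhs [3] proved that the online algorithm *Optimal Available* (OA) has competitive ratio $\alpha^\alpha$, and Albers, Antoniadis, and Greiner [1] carried this bound over to multiple processors. Gupta, Krishnaswamy, and Pruhs [7] obtained the single-processor bound for a greedy water-filling algorithm by convex duality. Chan, Lam, and Li [5] added job values and gave a constant-competitive algorithm for one processor. Building on [7], Kling and Pietrzyk [8] reached $\alpha^\alpha$ with job values on multiple processors.

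The closest later work is by Nguyen [10], who recovers the ratio $\alpha^\alpha$ with a simpler primal-dual analysis that also covers other convex power functions. That analysis rests on a system of differential inequalities and treats a single processor. A further framework by Nguyen [11], based on configuration linear programs, treats unrelated processors without migration, which is a different model. We know of no earlier simplification of the multiprocessor theorem.

**Our Contribution.**

We prove the main theorem of [8], for the same algorithm and including its tightness, without relying on any earlier lemma. We assign a *price* to every job, accepted or not. The total price $M$ bounds the algorithm's cost and satisfies

$$\alpha M\le \alpha^\alpha\,\mathrm{cost}(\mathrm{OPT})+(\alpha-1)M .$$

The main step is Lemma 4, which applies to *any* selection of at most $m$ available jobs at each time, where $m$ is the number of processors. Applying it to the jobs that OPT runs makes the dual minimizer, the job traces, and the split into low-yield and high-yield jobs unnecessary [8, Sections 4.1–4.3]. A formula for the slowest speed replaces the case analysis of [8, Proposition 2], and we do not need the convexity result that [8] takes from Bingham and Greenstreet [4].

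Several ingredients are borrowed. Bounding a greedy algorithm's cost by a multiple of the optimum plus a fraction of itself goes back at least to Awerbuch et al. [2], and is also the pattern of smoothness arguments [11, 12]. Our prices are the dual variables of [7, 8], rescaled. Proposition 1(b) and Lemma 3 correspond to Proposition 1(b) and part of Lemma 9 in [8]. Lemma 4 starts from the observation behind [8, Proposition 7], that discarding a tentative load lowers speeds by at most that load. The lower-bound instance is the one from [3] that is also used in [8].

## 2 Model & Preliminaries

There are $m$ processors, and each draws power $s^\alpha$ at speed $s\ge0$, where $\alpha>1$. Job $j$ becomes known at its release time $r_j$. It has a deadline $d_j>r_j$, a workload $w_j>0$, and a value $v_j\ge 0$. It is *available* during its *window* $[r_j,d_j)$ and is *finished* if it receives $w_j$ units of work there. Preemption and migration are allowed. At any time, a processor runs at most one job and a job runs on at most one processor.

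The *cost* of a schedule is its energy (total power integrated over time) plus the values of its unfinished jobs. The *competitive ratio* of an algorithm is the supremum, over all instances, of its cost divided by the cost of an optimal schedule OPT.

### 2.1 Scheduling an Atomic Interval

Release times and deadlines cut the time axis into *atomic intervals*. Fix one of them, and let the *load* $a_j\ge0$ be the work assigned to job $j$ in this interval, divided by the interval's length. PD schedules a load vector $a$ by the following rule of Chen et al. [6].

As long as the largest remaining load exceeds the total remaining load per remaining processor, give that job a *dedicated* processor whose speed equals its load. This test fails at the latest when one processor is left. The other jobs then share the remaining *pool* processors at a common speed $p=p(a)$. None of their loads exceeds $p$, so they can be laid out one after another, wrapping around from one processor to the next [9]. (In [8], a job with load equal to $p$ may be called dedicated. This changes no speed.)

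Each step lowers the remaining load per processor. Hence the dedicated jobs form the set $D=\{j\mid a_j>p\}$, and $|D|<m$. The pool speed $p$, the speed $s_j$ of job $j$, and the total power $P$ are

$$p=\frac{\sum_{j\notin D}a_j}{m-|D|},\qquad s_j=\max(a_j,p),\qquad P=\sum_{j\in D}a_j^\alpha+(m-|D|)\,p^\alpha. \tag{1}$$

We use the definition of $s_j$ also when $a_j=0$.

### 2.2 Speeds and Power as Functions of the Loads

The next proposition contains everything we need about this rule.

▶ **Proposition 1.** *The quantities in (1) have the following properties:*

*(a) Raising one load by $z\geq 0$ raises $p$, and each $s_j$, by an amount in $[0,z]$.*

*(b) As a function of $a_j$, the speed $s_j$ is continuous, strictly increasing, and unbounded. Moreover, $\partial P/\partial a_j=\alpha s_j^{\alpha-1}$.*

*(c) Every set $B$ of at most $m$ jobs satisfies $\sum_{j\in B}s_j^\alpha\le P$.*

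**Proof.** (a) For every job set $C$, Equation (1) gives $mp=\sum_j\min(a_j,p)\le |C|\,p+\sum_{j\notin C}a_j$, with equality for $C=D$. Therefore

$$p=\min_{|C|<m}\ \frac{\sum_{j\notin C}a_j}{m-|C|}.$$

Each of these fractions is linear in $a$ with coefficients in $[0,1]$. This proves the claim for $p$, and hence for $s_j=\max(a_j,p)$.

(b) By (a), the speeds and $P=\sum_i a_is_i^{\alpha-1}$ are continuous. Also by (a), each difference $a_i-p$ is monotone in $a_j$, so $D$ changes only finitely often as $a_j$ grows. While $D$ is fixed, (1) shows that $s_j$ has slope $1$ or $1/(m-|D|)$ and that $P$ has derivative $\alpha s_j^{\alpha-1}$. By continuity, the latter formula extends to the breakpoints.

(c) We have $P=mp^\alpha+\sum_j(s_j^\alpha-p^\alpha)$, and all terms are nonnegative. ◀

## 3 The Online Greedy Algorithm

PD has a parameter $\delta>0$. When job $j$ arrives, it leaves the loads of earlier jobs unchanged and continuously assigns $j$'s work to the atomic intervals of smallest marginal energy cost. It accepts $j$ once all work is assigned. It rejects $j$ if, before that, $\delta$ times the marginal cost reaches $v_j$.

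**The Water-Filling Form.**

In [8, Listing 1], marginal cost is measured with respect to the fraction of the job assigned to an interval. By Proposition 1(b), it equals $\alpha w_js_j^{\alpha-1}$. So the cheapest intervals are those in which $s_j$ is smallest, and PD takes the following form.

```
on the arrival of job j:
  raise a level σ continuously, starting from 0
  at each time t in [r_j, d_j), keep j's tentative load z_j(t)
    at the least nonnegative value for which s_j ≥ σ
  stop as soon as one of the following holds:
    (a) ∫ z_j(t) dt = w_j      : accept j, with load z_j
    (b) δ·α·w_j·σ^(α−1) = v_j  : reject j, with load 0
```

**Listing 1** Algorithm PD. Ties between (a) and (b) may be broken either way.

Let $A$ and $R$ be the sets of accepted and rejected jobs. Let $\sigma_j$ and $z_j$ be the level and the tentative load when the process for $j$ stops, with $z_j=0$ outside $j$'s window. The *price* of $j$ and the total price are

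$$\mu_j:=\alpha w_j\sigma_j^{\alpha-1},\qquad M:=\sum_j\mu_j .$$

Three facts can be read off the listing:

- **(F1)** $\int z_j(t)\,\mathrm dt\le w_j$.
- **(F2)** $\delta\mu_j\le v_j$, with equality if $j\in R$.
- **(F3)** Just before the decision on $j$, we have $s_j\ge\sigma_j$ throughout its window, with equality wherever $z_j>0$.

**On the Atomic Intervals.**

A new job may split an atomic interval. As in [8, Section 3], the assigned work is then split proportionally, so both parts keep the same loads, and PD's schedule is the one that Section 2.1 gives for the final loads. We write $s_j(t)$ and $P(t)$ for the quantities (1) under the *final* loads at time $t$. Thus PD uses energy $E=\int P(t)\,\mathrm dt$.

## 4 Analysis

We prove the following statement. The choice $\delta=\alpha^{1-\alpha}$ gives Theorem 3 of [8].

▶ **Theorem 2.** *Let $\alpha>1$, $m\ge1$, and $\alpha^{1-\alpha}\le\delta\le1$. Then $\mathrm{cost}(\mathrm{PD})\le\alpha^\alpha\,\mathrm{cost}(\mathrm{OPT})$ on every instance, and no smaller factor suffices. That is, the competitive ratio of PD is exactly $\alpha^\alpha$.*

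Section 4.1 shows that $M$ bounds the cost of PD. Section 4.2 shows that $M$ also bounds the energy needed to run any selection of available jobs at their levels $\sigma_j$. Section 4.3 combines the two bounds and proves tightness.

### 4.1 Paying for the Algorithm

▶ **Lemma 3.** *We have $E\le\sum_{j\in A}\mu_j$. Consequently, $\mathrm{cost}(\mathrm{PD})\le M$ if $\delta\le1$.*

**Proof.** Consider an accepted job $j$ and a time $t$ with $z_j(t)>0$. While $j$'s load grows from $0$ to $z_j(t)$, its speed is at most $\sigma_j$, by (F3) and monotonicity. By Proposition 1(b), the power at time $t$ thus grows by at most $\alpha\sigma_j^{\alpha-1}z_j(t)$. Integrating and using (F1), we see that $j$ adds at most $\mu_j$ to the energy. A rejected job adds no energy and costs $v_j=\delta\mu_j$ by (F2). ◀

### 4.2 Paying for the Levels

▶ **Lemma 4.** *For each job $j$, let $I_j$ be a measurable subset of its window, of measure $|I_j|$. If no time lies in more than $m$ of these sets, then $\sum_j |I_j|\,\sigma_j^\alpha\le M$.*

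**Proof.** Let $t\in I_j$. Just before the decision on $j$, its speed at time $t$ is at least $\sigma_j$, by (F3). By Proposition 1(a), discarding $j$'s tentative load lowers this speed by at most $z_j(t)$, and the loads of later jobs can only raise it. Hence

$$\sigma_j\le s_j(t)\quad\text{if } j\in A,\qquad\qquad \sigma_j\le s_j(t)+z_j(t)\quad\text{if } j\in R.$$

For $j\in R$, the tangent to $s\mapsto s^\alpha$ at $\sigma_j$ gives

$$\sigma_j^\alpha\le s_j(t)^\alpha+\alpha\sigma_j^{\alpha-1}\bigl(\sigma_j-s_j(t)\bigr)\le s_j(t)^\alpha+\alpha\sigma_j^{\alpha-1}z_j(t).$$

Now sum over the at most $m$ jobs with $t\in I_j$. Proposition 1(c) yields

$$\sum_{j:\,t\in I_j}\sigma_j^\alpha\le P(t)+\sum_{j\in R}\alpha\sigma_j^{\alpha-1}z_j(t).$$

By (F1), the integral of the right-hand side is at most $E+\sum_{j\in R}\mu_j$. By Lemma 3, this is at most $M$. ◀

### 4.3 The Competitive Ratio and Its Tightness

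**Proof of Theorem 2.** *Upper bound.* Let $I_j$ be the set of times in $j$'s window at which OPT runs $j$, and let $u_j(t)$ be the speed it uses. These sets satisfy the hypothesis of Lemma 4. The tangent to $s\mapsto s^\alpha$ at $\sigma_j$, evaluated at $\alpha u_j(t)$, gives Young's inequality

$$\alpha^2\sigma_j^{\alpha-1}u_j(t)\le\alpha^\alpha u_j(t)^\alpha+(\alpha-1)\sigma_j^\alpha .$$

If OPT finishes $j$, then $\int_{I_j}u_j(t)\,\mathrm dt\ge w_j$, so integrating over $I_j$ yields

$$\alpha\mu_j\le\alpha^\alpha\int_{I_j}u_j(t)^\alpha\,\mathrm dt+(\alpha-1)\,|I_j|\,\sigma_j^\alpha .$$

If OPT does not finish $j$, then (F2) yields $\alpha\mu_j\le\alpha v_j/\delta\le\alpha^\alpha v_j$. Summing over all jobs and applying Lemma 4, we get

$$\alpha M\le\alpha^\alpha\,\mathrm{cost}(\mathrm{OPT})+(\alpha-1)M .$$

Together with Lemma 3, this shows $\mathrm{cost}(\mathrm{PD})\le M\le\alpha^\alpha\,\mathrm{cost}(\mathrm{OPT})$.

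*Lower bound.* Fix $n$ and let $H_n=\sum_{i=1}^n1/i$. For each $i\in\{1,\dots,n\}$, create $m$ jobs with window $[n-i,n)$ and workload $i^{-1/\alpha}$. Choose the values so large that PD accepts all jobs. Running each job on its own processor during the first time unit of its window shows that $\mathrm{cost}(\mathrm{OPT})\le mH_n$.

The windows are nested. By induction, each arriving job therefore finds constant loads throughout its window, and PD spreads it evenly. For $k\in\{1,\dots,n\}$, PD's average processor speed during $[n-k,n-k+1)$ is thus

$$\sum_{i=k}^n i^{-1-1/\alpha}\ \ge\ \int_k^n x^{-1-1/\alpha}\,\mathrm dx\ =\ \alpha k^{-1/\alpha}\bigl(1-(k/n)^{1/\alpha}\bigr).$$

Convexity of $s^\alpha$, Bernoulli's inequality, and $\sum_{k=1}^n k^{1/\alpha-1}\le\alpha n^{1/\alpha}$ now give

$$\mathrm{cost}(\mathrm{PD})\ \ge\ m\alpha^\alpha\sum_{k=1}^n\frac{1-\alpha(k/n)^{1/\alpha}}{k}\ \ge\ m\alpha^\alpha\,(H_n-\alpha^2).$$

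Since $H_n\to\infty$, the ratio tends to $\alpha^\alpha$. ◀

**Remark.** Theorem 3 of [8] words tightness as if a single instance attained the factor $\alpha^\alpha$. This has to be read as a limit, which is also what the instances used there provide. Indeed, for $\delta<1$ and $\mathrm{cost}(\mathrm{PD})>0$, we have $\mathrm{cost}(\mathrm{PD})<M$. Either PD rejects everything and pays $\delta M$, or the first job it accepts adds only $\mu_j/\alpha$ to the energy.

## 5 Conclusion

The competitive ratio of PD follows from a single quantity, the total price, which bounds both the algorithm's cost and the error term in Young's inequality. A rejected job needs no classification: discarding its tentative load creates an error of at most its own price in Lemma 4. The upper bound uses the multiprocessor structure only through Proposition 1, so it may carry over to other machine models in which speeds respond to loads in the same way.
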